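# A short proof of the central limit theorem for the high-dimensional white noise statistic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Lam, Yao and Yao proved that the sum of the squared singular values of the first $q$ sample autocovariance matrices of a high-dimensional white noise is asymptotically normal. We give a short, elementary proof under their fourth-moment assumption. The conditional variance of an increment of the statistic is the statistic itself, with the covariance matrix squared. One orthogonality relation and Taylor's formula then reduce the theorem to the classical central limit theorem for independent summands. For entries that are not identically distributed, the same proof gives a necessary and sufficient condition.

## 1. The theorem

We write $|\cdot|$ for the Euclidean or Frobenius norm and $\|\cdot\|_r$ for the $L^r$ norm of a random variable. Fix $q\ge1$. Let $x_t=\Sigma^{1/2}z_t\in\mathbb R^p$ for $1\le t\le T$. As in [1], time indices are read modulo $T$, and

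$$
\widehat\Sigma_\tau=\frac1T\sum_{t=1}^T x_tx_{t-\tau}^\top,\qquad G_q=\sum_{\tau=1}^q|\widehat\Sigma_\tau|^2 .
$$

The hypotheses are those of the main theorem of [1], Theorem 2.1.

1. The entries $z_{jt}$ are real and independent, with $\mathbb Ez_{jt}=0$, $\mathbb Ez_{jt}^2=1$ and $\mathbb Ez_{jt}^4=\nu_4<\infty$.
2. The matrices $\Sigma$ are positive semidefinite with bounded spectral norm, and
$$p^{-1}\operatorname{tr}\Sigma\to s_1,\qquad p^{-1}\operatorname{tr}\Sigma^2\to s_2,\qquad p^{-1}\textstyle\sum_j\Sigma_{jj}^2\to s_{d,2}.$$
3. $T\to\infty$ and $p/T\to c\in(0,\infty)$.

**Theorem.** *Assume 1–3 and put*

$$
\sigma^2=2qc^2s_2^2+4q^2c^3(\nu_4-3)s_1^2s_{d,2}+8q^2c^3s_1^2s_2 .
$$

*If the entries are identically distributed, with a law not depending on $T$, then*

$$
G_q-\frac qT(\operatorname{tr}\Sigma)^2\ \Rightarrow\ N(0,\sigma^2). \tag{1}
$$

*Under 1–3 alone, (1) holds if and only if the variables $\xi_{jt}=\Sigma_{jj}(z_{jt}^2-1)/T$ satisfy*

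$$
\sum_{j,t}\mathbb E\big[\xi_{jt}^2\,\mathbf 1\{|\xi_{jt}|>\varepsilon\}\big]\to0\quad\text{for every }\varepsilon>0. \tag{L}
$$

The first assertion is Theorem 2.1 of [1]. Two points in its printed statement need comment.

* **Centring.** It is printed as $qT(p/T)^2s_1^2$, where $s_1$ must be read as $p^{-1}\operatorname{tr}\Sigma$. This gives the centring in (1), which equals $\mathbb EG_q$ and is the one used in the proof in [1]. The limit $s_1$ can be substituted exactly when the two centrings differ by $o(1)$. For $\Sigma=(1+p^{-1/2})I$ their difference diverges.
* **Identical distribution.** This is a standing assumption of Section 2 of [1], but it is not repeated in the theorem. It cannot simply be dropped (see Section 6). Our second assertion covers every case of 1–3 in which the conclusion is true.

## 2. Earlier proofs and what is new

The proof in [1] takes asymptotic normality from Bhattacharjee and Bose [2, §4.2.3], who treat traces of general symmetric polynomials in autocovariance matrices by the combinatorial method of moments. The variance is then found by enumerating index patterns.

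Later work uses the martingale central limit theorem for the off-diagonal sum

$$\sum_\tau\sum_{s\ne t}(x_s^\top x_t)(x_{s-\tau}^\top x_{t-\tau}).$$

Feng, Liu and Ma [3, Theorem 4] obtain its normality when $\operatorname{tr}\Sigma^4=o((\operatorname{tr}\Sigma^2)^2)$. Chang, He, Li and Lin [4, Theorem 1] allow dependent coordinates. Paindaveine and Verdebout [5] and Zhao, Chen and Wang [6] treat the analogous sum for spatial signs.

This martingale route is the simplest earlier one that I know. It requires concentration of the summed one-step conditional variances, whose second moment is a sum over six time indices of products of six inner products. It also requires a separate fourth-moment estimate. To reach (1), one still needs the joint law of the off-diagonal sum and $\operatorname{tr}\widehat\Sigma_0$, since the latter supplies two of the three terms of $\sigma^2$.

The proof below replaces these three tasks as follows.

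* We integrate over the whole window $z_{t-q},\dots,z_t$, instead of over $z_t$ alone. All cross-lag terms vanish, and the conditional variance is exactly the original statistic with the matrix squared (identity (7)). One orthogonality lemma shows that it concentrates. The same lemma disposes of the boundary terms.
* The fourth-moment bound follows from that identity in one line.
* A recursion for the characteristic function gives normality of the off-diagonal sum and its asymptotic independence from $\operatorname{tr}\widehat\Sigma_0$ together.

We use no random matrix theory, no martingale limit theorem and no truncation of the entries. To my knowledge, the criterion (L) and the quantitative factorization in Proposition 3 are also new.

Several devices are borrowed. Decomposition by the later time index is standard for degenerate $U$-statistics and is used in [3, 6]. The squared matrix plays the role of the iterated kernel in Hall [7]. Near-diagonal pairs are trimmed in Wang and Shao [8]. Telescoping with Taylor's formula goes back to Lindeberg and Lévy. Deleting a neighbourhood from the exponent is the idea of Stein and Tikhomirov [9].

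Apart from Lévy's continuity theorem, the only limit theorem we use is the following [10, Chapter 5].

**Lindeberg–Feller theorem.** *For each $T$, let $(X_k)$ be finitely many independent centred variables. Suppose that $\max_k\mathbb EX_k^2\to0$ and $\sum_k\mathbb EX_k^2\to\omega^2<\infty$. Then $\sum_kX_k\Rightarrow N(0,\omega^2)$ if and only if $\sum_k\mathbb E[X_k^2\mathbf 1\{|X_k|>\varepsilon\}]\to0$ for every $\varepsilon>0$.*

We call an array with the last property *Lindeberg*. When $\omega=0$, both statements hold trivially.

## 3. Two moment lemmas

Sections 3 and 4 use only hypothesis 1. Put $\kappa=\max(3,\nu_4)$ and assume $T>4q$.

**Lemma 1.** *Let $z,w$ be vectors formed from disjoint sets of entries $z_{jt}$, and let $M$ be a deterministic matrix. Then*

$$\mathbb E(z^\top Mw)^2=|M|^2,\qquad \mathbb E(z^\top Mw)^4\le\kappa^2|M|^4 .$$

*Proof.* The first identity is immediate. For a deterministic vector $a$,

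$$\mathbb E(a^\top z)^4=3|a|^4+(\nu_4-3)\textstyle\sum_ja_j^4\le\kappa|a|^4.$$

Apply this first to $z$ and then to $w$. If $m_j^\top$ are the rows of $M$, we get

$$
\mathbb E(z^\top Mw)^4\le\kappa\Big\|\sum_j(m_j^\top w)^2\Big\|_2^2\le\kappa\Big(\sum_j\sqrt\kappa\,|m_j|^2\Big)^2=\kappa^2|M|^4.\qquad\square
$$

For a symmetric matrix $B$ define

$$
h_{st}(B)=\sum_{\tau=1}^q(z_s^\top Bz_t)(z_{s-\tau}^\top Bz_{t-\tau}),\qquad u_t(B)=z_t^\top Bz_t-\operatorname{tr}B .
$$

The $u_t$ are independent and centred. The variables $z_{jt}^2-1$ and $z_{jt}z_{kt}$ $(j<k)$ are orthogonal, so

$$
\mathbb Eu_t^2=2|B|^2+(\nu_4-3)\sum_jB_{jj}^2\le\kappa|B|^2. \tag{2}
$$

The diagonal terms are

$$
h_{tt}(B)=\sum_{\tau=1}^q(\operatorname{tr}B+u_t)(\operatorname{tr}B+u_{t-\tau}). \tag{3}
$$

**Lemma 2.** *For every set $P$ of pairs $1\le s<t\le T$ and every $I\subset\{1,\dots,T\}$,*

$$
\Big\|\sum_{(s,t)\in P}h_{st}(B)\Big\|_2\le q\kappa|B|^2\sqrt{\#P}, \tag{4}
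$$

$$
\Big\|\sum_{s,t\in I}h_{st}(B)-q(\operatorname{tr}B)^2\,\#I\Big\|_2\le 3q\kappa\,T\,|B|\big(|B|+|\operatorname{tr}B|\big). \tag{5}
$$

*Proof.* Fix $\tau$ and let $f_{st}=(z_s^\top Bz_t)(z_{s-\tau}^\top Bz_{t-\tau})$. By Cauchy–Schwarz and Lemma 1, $\|f_{st}\|_2\le\kappa|B|^2$ for $s<t$. So (4) follows if these $f_{st}$ are pairwise orthogonal.

The edges $e_t=\{t-\tau,t\}$ split $\mathbb Z/T\mathbb Z$ into cycles of length at least $T/q>4$. Given two different pairs $s<t$ and $s'<t'$, the list $e_s,e_t,e_{s'},e_{t'}$ contains three or four distinct edges, at most one of which is repeated. These edges form a forest, so at least two of them contain a leaf. One of those two is not repeated. Its leaf $v$ occurs exactly once among the eight time indices of $f_{st}f_{s't'}$. This product is therefore linear in $z_v$ and has mean zero, which proves (4).

In (5), the terms with $s\ne t$ contribute at most $2q\kappa T|B|^2$, by (4). For the diagonal terms, (2) and (3) give

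$$\|h_{tt}(B)-q(\operatorname{tr}B)^2\|_2\le q\big(2\sqrt\kappa\,|B|\,|\operatorname{tr}B|+\kappa|B|^2\big).$$

The triangle inequality finishes the proof. $\square$

## 4. The off-diagonal sum

**Proposition 3.** *Let $A$ be symmetric with $|A|\le K$. For each $t$ let $\ell_t$ be a real function of $z_t$ with $\|\ell_t\|_2\le KT^{-1/2}$. Put*

$$U=\frac1T\sum_{s\ne t}h_{st}(A),\qquad L=\sum_t\ell_t,\qquad \delta=|A^2|+T^{-1/2}.$$

*Then, for real $\theta$ and $\eta$,*

$$
\mathbb Ee^{i\theta U+i\eta L}=e^{-q\theta^2|A|^4}\,\mathbb Ee^{i\eta L}+O(\delta),
$$

*where the implied constant depends only on $q,\nu_4,K,\theta,\eta$.*

*Proof.* Absorbing $\eta$ into $\ell_t$, we may take $\eta=1$. Note that $\delta\le K^2+1$.

**Step 1: increments.** Let

$$I_t=\{s:\ q<s<t-q\},\qquad D_t=\frac2T\sum_{s\in I_t}h_{st}(A).$$

The sum $\sum_tD_t$ omits at most $2qT$ of the pairs $s<t$ in $U$. By (4),

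$$
\Big\|U-\sum_tD_t\Big\|_2=O(T^{-1/2}). \tag{6}
$$

For $t\le2q+1$ we have $D_t=0$. For larger $t$, stack $z_{t-1},\dots,z_{t-q}$ into a vector $w_t\in\mathbb R^{qp}$. Then

$$
D_t=\frac2T\,z_t^\top M_tw_t,\qquad M_t=\sum_{s\in I_t}\big[\,Az_sz_{s-1}^\top A\ \ \cdots\ \ Az_sz_{s-q}^\top A\,\big].
$$

The $p\times qp$ matrix $M_t$ depends only on $z_1,\dots,z_{t-q-1}$.

**Step 2: the conditional variance is the statistic again.** Let $\mathbb E_t$ denote integration over the window $(z_t,w_t)$. By Lemma 1,

$$
\mathbb E_tD_t^2=\frac4{T^2}|M_t|^2=\frac4{T^2}\sum_{r,s\in I_t}h_{rs}(A^2). \tag{7}
$$

The second equality holds because the Frobenius inner product of $ab^\top$ and $a'b'^\top$ is $(a^\top a')(b^\top b')$.

Put $v_t=4q|A|^4\,\#I_t/T^2$. Then $v_t=O(1/T)$ and $\sum_tv_t=2q|A|^4+O(1/T)$. Since $\operatorname{tr}A^2=|A|^2$, inequality (5) with $B=A^2$ gives

$$
\|\mathbb E_tD_t^2-v_t\|_2=O(\delta/T). \tag{8}
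$$

By Lemma 1 again,

$$
\mathbb ED_t^4\le\kappa^2\,\mathbb E(\mathbb E_tD_t^2)^2=O(T^{-2}). \tag{9}
$$

**Step 3: add the increments one at a time.** Let

$$\psi_t=\mathbb E\exp\Big(iL+i\theta\sum_{s\le t}D_s\Big),$$

so that $\psi_0=\mathbb Ee^{iL}$. Fix $t>2q+1$ and put $Z=L+\theta\sum_{s<t}D_s$. Taylor's formula and (9) give

$$
\psi_t=\Big(1-\frac{\theta^2v_t}2\Big)\psi_{t-1}+i\theta\,\mathbb E[e^{iZ}D_t]-\frac{\theta^2}2\,\mathbb E[e^{iZ}(D_t^2-v_t)]+O(T^{-3/2}). \tag{10}
$$

To bound the two expectations, write

$$Z=W+\ell_t+\Delta,\qquad \Delta=\sum_{s=t-q}^{t-1}(\ell_s+\theta D_s).$$

Here $W$ involves neither $z_t$ nor $w_t$, the term $\ell_t$ involves only $z_t$, and $\Delta$ does not involve $z_t$. Also $\|\Delta\|_2=O(T^{-1/2})$.

The variable $D_t$ integrates to zero over $z_t$ alone, and also over $w_t$ alone. Hence

$$
\big|\mathbb E[e^{iZ}D_t]\big|=\big|\mathbb E[e^{iW}(e^{i\ell_t}-1)(e^{i\Delta}-1)D_t]\big|\le\|\ell_t\|_2\|\Delta\|_2\|D_t\|_2=O(T^{-3/2}).
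$$

The inequality uses Cauchy–Schwarz and the independence of $\ell_t$ and $\Delta$.

In the second expectation, replace $Z$ by $W$ and integrate over the window. By (8) and (9),

$$
\big|\mathbb E[e^{iZ}(D_t^2-v_t)]\big|\le\|\ell_t+\Delta\|_2\,\|D_t^2-v_t\|_2+\|\mathbb E_tD_t^2-v_t\|_1=O(\delta/T).
$$

Thus (10) becomes

$$\psi_t=e^{-\theta^2v_t/2}\psi_{t-1}+O(\delta/T),$$

uniformly in $t$. This holds trivially for $t\le 2q+1$ as well. The multipliers are at most $1$, so iteration gives $\psi_T=e^{-q\theta^2|A|^4}\psi_0+O(\delta)$. Together with (6), this proves the proposition. $\square$

## 5. Proof of the theorem

**Reduction to a sum of independent variables.** Take $A=\Sigma/\sqrt T$, $u_t=u_t(A)$ and $\ell_t=u_t/\sqrt T$. Then

$$|A|^2\to cs_2,\qquad |A^2|=O(T^{-1/2}),\qquad L=\operatorname{tr}\widehat\Sigma_0-\operatorname{tr}\Sigma.$$

By (2), $\|\ell_t\|_2=O(T^{-1/2})$ and

$$
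\mathbb EL^2\to\omega^2:=c\big(2s_2+(\nu_4-3)s_{d,2}\big).
$$

Expanding the Frobenius norms gives $G_q=T^{-1}\sum_{s,t}h_{st}(A)$. By (3),

$$
G_q-\frac qT(\operatorname{tr}\Sigma)^2=U+\frac{2q\operatorname{tr}\Sigma}T\,L+R,\qquad R=\frac1T\sum_{\tau=1}^q\sum_{t=1}^Tu_tu_{t-\tau}. \tag{11}
$$

For fixed $\tau$ the products $u_tu_{t-\tau}$ are orthogonal, so $\|R\|_2=O(T^{-1/2})$. By Proposition 3, the characteristic function of the left side of (11) is

$$
e^{-qc^2s_2^2\theta^2}\;\mathbb Ee^{2iqcs_1\theta L}+o(1).
$$

Now $\sigma^2=2qc^2s_2^2+(2qcs_1)^2\omega^2$. So (1) holds if $L\Rightarrow N(0,\omega^2)$, and the converse holds when $s_1>0$.

**The sum $L$.** We show that $L\Rightarrow N(0,\omega^2)$ is equivalent to (L). Write $\ell_t=\alpha_t+\beta_t$, where

$$\alpha_t=\sum_j\xi_{jt},\qquad \beta_t=\frac1T\sum_{j\ne k}\Sigma_{jk}z_{jt}z_{kt}.$$

We use the standard decoupling identity [11, §6.1]: $\beta_t$ is the average, over all $J\subset\{1,\dots,p\}$, of

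$$\frac4T\sum_{j\in J,\ k\notin J}\Sigma_{jk}z_{jt}z_{kt}.$$

Indeed, each ordered pair $j\neq k$ appears for a quarter of the sets $J$. Lemma 1 now gives $\|\beta_t\|_4\le4\sqrt\kappa\,|\Sigma|/T=O(T^{-1/2})$. Thus $\sum_t\mathbb E\beta_t^4\to0$, and $(\beta_t)$ is Lindeberg.

Sums and differences of Lindeberg arrays are Lindeberg, because $|x\pm y|\le2\max(|x|,|y|)$. Therefore

$$
L\Rightarrow N(0,\omega^2)\iff(\ell_t)\text{ is Lindeberg}\iff(\alpha_t)\text{ is Lindeberg}\iff\text{(L)}.
$$

The first and last equivalences come from the Lindeberg–Feller theorem. For the last, note that the independent arrays $(\alpha_t)$ and $(\xi_{jt})$ have the same sum. The variance of that sum tends to $c(\nu_4-1)s_{d,2}$, and the individual variances are $O(1/T)$.

**Conclusion.** We have shown that (L) implies (1), and that (1) implies (L) when $s_1>0$. If $s_1=0$, then $s_{d,2}=0$, because the $\Sigma_{jj}$ are bounded and nonnegative. In that case (L) holds automatically.

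Finally, suppose that all entries have the law of a fixed variable $z$, and let $b$ bound the $\Sigma_{jj}$. The sum in (L) is at most

$$\frac pT\,b^2\,\mathbb E\big[(z^2-1)^2\,\mathbf 1\{b|z^2-1|>\varepsilon T\}\big],$$

which tends to $0$ by dominated convergence. $\blacksquare$

## 6. Complements

Nothing in this section is needed for the theorem. The first two items recover the other real-valued null limit laws of [1]. We do not treat the moving-average alternative of [1, Theorem 2.3].

**The joint limit** [1, Theorem 2.2]. Under 1–3 and (L), Proposition 3 shows that $(U,L)$ converges to a pair of independent centred normal variables with variances $2qc^2s_2^2$ and $\omega^2$. With $\hat s_1=p^{-1}\operatorname{tr}\widehat\Sigma_0$,

$$p\big(\hat s_1^2-(p^{-1}\operatorname{tr}\Sigma)^2\big)=2s_1L+o_P(1).$$

By (11), this variable and the left side of (1) are jointly asymptotically normal. The limiting variances are $4s_1^2\omega^2$ and $\sigma^2$, and the limiting covariance is $4qcs_1^2\omega^2$.

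**The feasible statistic** [1, Proposition 2.1]. Let $G_{q,1}=G_q-q(\operatorname{tr}\widehat\Sigma_0)^2/T$. Assume only hypothesis 1, $\Sigma\neq0$ and $\operatorname{tr}\Sigma^4=o((\operatorname{tr}\Sigma^2)^2)$, which is the trace condition of [3]. Then, as $T\to\infty$ with no restriction on $p/T$,

$$\frac{T\,G_{q,1}}{\operatorname{tr}\Sigma^2}\Rightarrow N(0,2q).$$

To see this, note that the left side is unchanged by rescaling $\Sigma$. So we may assume $\operatorname{tr}\Sigma^2=T$, which gives $|A|=1$ and $|A^2|\to0$. Identity (11) yields $G_{q,1}=U+R-qL^2/T$. By (2), $\|R\|_2=O(T^{-1/2})$ and $\mathbb EL^2\le\kappa$. Proposition 3 with $\eta=0$ finishes the proof.

**Hypotheses 1–3 alone do not imply (1).** Take $p=T$ and $\Sigma=I$. Let the $z_{jt}$ be independent and symmetric, with $z_{jt}^2-1$ equal to $t$ with probability $1/(1+t^2)$ and to $-1/t$ otherwise. Then 1–3 hold with $\nu_4=2$. For $\varepsilon=1/2$, the sum in (L) is at least

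$$\frac1T\sum_{T/2<t\le T}\frac{t^2}{1+t^2}\to\frac12 .$$

So (L) fails, and hence so does (1).

## References

[1] Z. Li, C. Lam, J. Yao and Q. Yao. On testing for high-dimensional white noise. *Ann. Statist.* 47 (2019). arXiv:1808.03545.

[2] M. Bhattacharjee and A. Bose. Large sample behaviour of high dimensional autocovariance matrices. *Ann. Statist.* 44 (2016), 598–628.

[3] L. Feng, B. Liu and Y. Ma. Testing for high-dimensional white noise. arXiv:2211.02964 (2022).

[4] J. Chang, J. He, W. Li and C. Lin. An adaptive $L_2$-type test for high-dimensional white noise. arXiv:2609.33418 (2026).

[5] D. Paindaveine and T. Verdebout. On high-dimensional sign tests. *Bernoulli* 22 (2016).

[6] P. Zhao, D. Chen and Z. Wang. Spatial-sign based high dimensional white noises test. arXiv:2303.10641 (2023).

[7] P. Hall. Central limit theorem for integrated square error of multivariate nonparametric density estimators. *J. Multivariate Anal.* 14 (1984), 1–16.

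[8] R. Wang and X. Shao. Hypothesis testing for high-dimensional time series via self-normalization. *Ann. Statist.* 48 (2020).

[9] A. N. Tikhomirov. On the convergence rate in the central limit theorem for weakly dependent random variables. *Theory Probab. Appl.* 25 (1980).

[10] O. Kallenberg. *Foundations of Modern Probability*, 2nd ed. Springer, 2002.

[11] R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.
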